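\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\clN}{\mathcal N}
\newcommand{\clM}{\mathcal M}
\newcommand{\clI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\dix}{\tau_{\psi,\omega}}
\newcommand{\dens}{\overline d}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title[Residue and heat kernel formulas for Dixmier traces]
{The Lorentz spaces on which Dixmier traces are given by $\zeta$-functions and heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the noncommutative Lorentz spaces $\clM_\psi$ on which the Dixmier traces defined by exponentiation invariant states are given by the residue of the $\zeta$-function, and those on which they are given by the trace of the heat semigroup. This answers a question of Gayral and Sukochev. The first formula holds exactly when $\psi\circ\exp$ is regularly varying in a mean sense, with an index that may switch between two values at which $\Gamma(1+\cdot)$ agrees. The second has a threshold at $\psi(t)=\exp((\log t)^{1/2+o(1)})$. In particular, the condition $\psi(t\psi(t))/\psi(t)\to1$, which had been conjectured to imply the heat kernel formula, does not.
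\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Dixmier traces, Lorentz (Marcinkiewicz) spaces, $\zeta$-functions, heat kernels, invariant means, Mercerian theorems}

\section*{Introduction}

A Dixmier trace \cite{Dix} is defined in terms of singular values, whereas what one usually knows about a geometric operator is its $\zeta$-function or its heat trace. For operators whose trace diverges logarithmically, formulas connecting these objects go back to Connes \cite{Co} and were developed in \cite{CPS,CRSS,SUZ}; see \cite{LSZ} for their history. The purpose of this article is to find exactly which other rates of divergence allow such formulas.

\medskip

We first recall the problem and what is known about it. Let $\clN$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\mu(T,\cdot)$ be the generalized singular value function of $T\in\clN$. Let $\Omega$ be the set of increasing concave functions $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$ and $\psi(\infty)=\infty$. The Lorentz space of $\psi\in\Omega$ is the ideal
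$$
\clM_\psi:=\Big\{T\in\clN\;:\;\sup_{t>0}\frac1{\psi(t)}\int_0^t\mu(T,s)\,ds<\infty\Big\}.
$$
Throughout, $\omega$ is a state on $L^\infty(0,\infty)$ which vanishes on functions tending to $0$ at infinity and is \emph{exponentiation invariant}, that is, invariant under $f(t)\mapsto f(t^a)$ for all $a>0$. It can be applied to any measurable function that is bounded near infinity. Put
$$
\dix(T):=\omega\Big(\Big[t\mapsto\frac1{\psi(t)}\int_0^t\mu(T,s)\,ds\Big]\Big),\qquad T\in\clM_\psi^+.
$$
When $\dix$ is additive, its linear extension is a Dixmier trace. The two formulas in question are
\begin{align}
\tag{Z}\label{Z}
\dix(BT)&=C_\zeta\;\omega\Big(\Big[t\mapsto\frac{\tau(BT^{1+1/\log t})}{\psi(t)}\Big]\Big),\\
\tag{H}\label{H}
\dix(BT)&=C_\xi\;\omega\Big(\Big[t\mapsto\frac1{\psi(t)}\int_0^t\tau\big(Be^{-u^{-1}T^{-1}}\big)\,\frac{du}{u^2}\Big]\Big),
\end{align}
where $C_\zeta,C_\xi>0$ and the exponential is zero on $\ker T$. We say that one of them \emph{holds} for $\psi$ and $\omega$ if, for every $(\clN,\tau)$, the functional $\dix$ is additive and, for all $T\in\clM_\psi^+$ and $B\in\clN$, the function on the right is bounded near infinity and the equality is true.

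Gayral and Sukochev \cite[Introduction]{GS} asked for the class of all $\psi\in\Omega$ such that \eqref{Z} and \eqref{H} hold for every $\omega$, with constants depending only on $\psi$. Their main theorem is a sufficient condition.

\begin{thm}[{\cite[Theorems 3.4 and 4.7]{GS}}]\label{known}
Suppose that
\begin{gather}
\label{C1}
\sup_{p>1}\frac{\|T\|_p}{\psi(e^{1/(p-1)})}<\infty\quad\text{for all }T\in\clM_\psi,\\
\label{C2}
\lim_{t\to\infty}\frac{\psi(t^a)}{\psi(t)}=a^k\quad\text{for some }k\ge0\text{ and all }a>1.
\end{gather}
Then \eqref{Z} and \eqref{H} hold for every $\omega$, with $C_\zeta=1/\Gamma(1+k)$ and $C_\xi=1$.
\end{thm}

They also made two conjectures. The first \cite[Introduction]{GS} is that \eqref{C1} and \eqref{C2} are necessary for \eqref{Z}. The second \cite[Section 4]{GS} is that \eqref{H} remains true under the weaker condition
\begin{equation}\label{SSZ}
\lim_{t\to\infty}\frac{\psi(t\psi(t))}{\psi(t)}=1,
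\end{equation}
under which Sedaev, Sukochev and Zanin \cite{SSZ} had proved a spectral formula for Connes--Dixmier traces. Later applications of \eqref{Z} keep the hypotheses \eqref{C1} and \eqref{C2} \cite{GU}, and the recent papers \cite{TU,PT} concern the smaller principal ideals, under assumptions of regular variation. To our knowledge, no necessary and sufficient condition was known for either formula.

\medskip

We give one for each, and both conjectures turn out to be false. Write
$$
\vf(r):=\psi(e^r),\qquad K_c:=\{k\ge0\;:\;\Gamma(1+k)=c\},\quad c>0.
$$
Since $\Gamma$ is strictly convex, $K_c$ has at most two elements. When it is not empty, put
$$
d_a(r):=\min_{k\in K_c}\Big|\frac{\vf(ar)}{\vf(r)}-a^k\Big|,\qquad a>1.
$$
The answer to the question of \cite{GS} is the following.

\begin{thm}\label{mainZ}
Let $\psi\in\Omega$ and $c>0$. Formula \eqref{Z} holds for every $\omega$ with $C_\zeta=1/c$ if and only if $K_c\neq\emptyset$ and
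\begin{equation}\label{mean}
\lim_{L\to\infty}\;\sup_{R\ge1}\;\frac1{\log L}\int_R^{LR}d_a(r)\,\frac{dr}r=0\qquad\text{for all }a>1.
\end{equation}
In this case \eqref{H} also holds for every $\omega$, with $C_\xi=1$.
\end{thm}

Condition \eqref{C2} implies \eqref{mean}, so \eqref{C1} can be dropped from Theorem \ref{known}. The converse fails for two reasons: the convergence in \eqref{mean} is only in the mean, and the index need not be unique. For instance, since $\Gamma(1)=\Gamma(2)$, the index may alternate between $0$ and $1$ (Example \ref{switch}). Theorem \ref{single} gives the corresponding criterion for a single state $\omega$.

The heat kernel formula holds on a much larger class. For a measurable set $E\subset(0,\infty)$, define the upper density
\begin{equation}\label{density}
\dens(E):=\inf_{n\in\N}\;\inf_{a_1,\dots,a_n>0}\;\esslimsup_{r\to\infty}\;\frac1n\,\#\{j\;:\;a_jr\in E\},
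\end{equation}
and let
\begin{equation}\label{eta}
U_\eps:=\big\{r\ge1\;:\;\vf(r+r^{1/2+\eps})\ge2\vf(r)\big\},\qquad
\eta(\psi):=\lim_{\eps\downarrow0}\dens(U_\eps).
\end{equation}

\begin{thm}\label{mainH}
Let $\psi\in\Omega$. Formula \eqref{H} holds for every $\omega$, with some constant $C_\xi$, if and only if $\eta(\psi)=0$ and
\begin{equation}\label{growth}
\psi(t\psi(t))=O(\psi(t)),\qquad t\to\infty.
\end{equation}
The constant is then $C_\xi=1$.
\end{thm}

For regular functions this reduces to a growth condition.

\begin{cor}\label{threshold}
Let $\psi\in\Omega$ and consider the condition
\begin{equation}\label{half}
\log\psi(t)=O\big((\log t)^\alpha\big)\quad\text{for some }\alpha<1/2.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{growth} and \eqref{half} are satisfied, then \eqref{H} holds for every $\omega$.
\item[(ii)] If $\log\vf$ is concave near infinity, then \eqref{H} holds for every $\omega$ if and only if \eqref{half} is satisfied.
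\item[(iii)] If $\psi(t)=\exp(\sqrt{\log t}/\log\log t)$ for large $t$, then \eqref{SSZ} is satisfied, but \eqref{H} fails for some $\omega$, whatever the constant $C_\xi$.
\end{enumerate}
\end{cor}

Thus \eqref{H} holds for $\psi(t)=\exp((\log t)^\alpha)$ when $0<\alpha<1/2$, although \eqref{Z} does not. All our necessity proofs use only $B=1$ and diagonal operators on $\ell^2$, so the answers are the same if one restricts to $\clN=\mathcal B(\ell^2)$.

\medskip

A few words on the methods and their sources. As in \cite{CPS,CRSS,SSZ,GS}, we compare all the quantities with the truncated trace $\tau(BT\chi_{(1/t,\infty)}(T))$. In place of the Karamata theorem of \cite{CPS,GS} we use an exact formula with a weight. Deciding when this weight is constant is a Mercerian problem of the kind studied by Drasin and Shea \cite{DS} (see also \cite[Chapter 5]{BGT}), and we solve it with Deny's theorem \cite{De}. The heat kernel formula depends instead on which small sets can carry an invariant mean. That sets of small measure can do so is classical \cite{Ru}. We show that sets which are small by a power cannot, by a dimension count similar to that of Darji and Keleti \cite{DK}, and we use a random construction in the opposite direction.

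\section{Preliminary results}

In this section we fix notation and collect three facts about invariant states. We then show that condition \eqref{growth} makes $\dix$ a trace, and we prove the spectral formula on which both main theorems rest (Proposition \ref{spectral}).

\subsection{Notations}
Multiplying $\psi$ by a constant affects none of our statements; for \eqref{growth} this follows from $\psi(\lambda t)\le\lambda\psi(t)$, $\lambda\ge1$. We therefore assume $\psi(1)=e$, and set
$$
\ell(r):=\log\vf(r).
$$
On $[0,\infty)$ the function $\ell$ increases strictly from $1$ to $\infty$, and $\ell(r+h)\le\ell(r)+h$ for $h\ge0$.

We work in the variable $r=\log t$. The relation $\sigma(f)=\omega(f\circ\log)$ identifies the states $\omega$ with the set $\Sigma$ of dilation invariant states $\sigma$ on $L^\infty(0,\infty)$ that vanish on functions tending to $0$ at infinity. The letters $\omega$ and $\sigma$ are always related in this way. We write $\sigma(E):=\sigma(\chi_E)$, and we apply $\sigma$ to expressions in $r$ without further comment.

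For $T,B\in\clN^+$ put $P_r:=\chi_{(e^{-r},\infty)}(T)$ and
\begin{align*}
F_T(r)&:=\int_0^{e^r}\mu(T,s)\,ds, & \beta_{B,T}(r)&:=\tau(BTP_r),\\
Z_{B,T}(r)&:=\tau(BT^{1+1/r}), & H_{B,T}(r)&:=\tau\big(BT\exp(-e^{-r}T^{-1})\big).
\end{align*}
Here $\tau(BX)$ means $\tau(B^{1/2}XB^{1/2})\in[0,\infty]$, and $B$ is omitted when $B=1$. Then $\dix(T)=\sigma(F_T/\vf)$. The right-hand side of \eqref{Z} is $C_\zeta\,\sigma(Z_{B,T}/\vf)$ and, after integrating in $u$, that of \eqref{H} is $C_\xi\,\sigma(H_{B,T}/\vf)$. By linearity it suffices to consider $B\ge0$. The spectral theorem and Tonelli's theorem give
\begin{align}
\label{Zint}
Z_{B,T}(r)&=\int_0^\infty\beta_{B,T}(ru)\,e^{-u}\,du\qquad\text{if }\|T\|\le1,\\
\label{Hint}
H_{B,T}(r)&=\int_\R\beta_{B,T}(r+u)\,e^{u-e^u}\,du.
\end{align}

We use the following standard facts \cite{FK}, \cite[Section 3.3]{LSZ}. One has $\mu(T,s)>e^{-r}$ exactly when $s<\tau(P_r)$, and $\beta_T(r)=\int_0^{\tau(P_r)}\mu(T,s)\,ds$. Consequently
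\begin{equation}\label{legendre}
\int_0^s\mu(T,v)\,dv\le\beta_T(r)+se^{-r}\quad(s>0),\qquad\text{so}\quad F_T\le\beta_T+1.
\end{equation}
For $S,T\in\clN^+$ and a projection $P\in\clN$,
\begin{gather}
\label{KyFan}
\tau(PSP)\le\int_0^{\tau(P)}\mu(S,s)\,ds,\\
\label{sum}
F_{S+T}(r)\le F_S(r)+F_T(r)\le F_{S+T}(r+\log2).
\end{gather}

Call $G:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is nondecreasing and $G=O(\vf)$. Such functions are approximately truncated traces.

\begin{lemma}\label{realize}
For every admissible $G$ there is a diagonal operator $T\in\clM_\psi^+$ on $\ell^2$ with $\|T\|\le1$ and
$$
G(r-1)-G(0)-1\le\beta_T(r)\le G(r),\qquad r\ge1.
$$
\end{lemma}

\begin{proof}
For $i\ge1$, give the eigenvalue $e^{-i}$ the multiplicity $\lfloor e^i(G(i)-G(i-1))\rfloor$. The inequalities follow by summing over $i<r$, and $T\in\clM_\psi$ by \eqref{legendre}.
\end{proof}

\subsection{Invariant states and thin sets}
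The first lemma is the classical Hahn--Banach construction of invariant means.

\begin{lemma}\label{HB}
For every measurable set $E$, one has $\dens(E)=\max_{\sigma\in\Sigma}\sigma(E)$.
\end{lemma}

\begin{proof}
For real $f\in L^\infty(0,\infty)$, let $p(f)$ be the infimum of $\esslimsup_{r\to\infty}\frac1n\sum_jf(a_jr)$ over all tuples $(a_1,\dots,a_n)$. The functional $p$ is positively homogeneous, and averaging over the products of two tuples shows that it is subadditive. The tuples $(1,a,\dots,a^{n-1})$ give $p(\pm(f-f(a\,\cdot)))\le0$. Hence a linear functional is dominated by $p$ if and only if it belongs to $\Sigma$. Apply the Hahn--Banach theorem.
\end{proof}

\begin{defn}
A measurable set $E\subset(0,\infty)$ is \emph{thin} if, for some $\gamma>0$, the set $E\cap[R,2R]$ can be covered by $O(R^{1-\gamma})$ unit intervals as $R\to\infty$.
\end{defn}

It is enough to check this for $R=2^n$.

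\begin{lemma}\label{thin}
If $E$ is thin, then $\sigma(E)=0$ for every $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Fix integers $N\ge q>1/\gamma$ and choose $a_1,\dots,a_N$ independently and uniformly in $[1,2]$. If the interval $[a_jn,a_j(n+1)]$ meets $E$, then $a_jn$ is within distance $2$ of $E\cap[n,2n+2]$. This has probability $O(n^{-\gamma})$. The probability that it happens for at least $q$ indices $j$ is $O(n^{-\gamma q})$, which is summable over $n\in\N$. By the Borel--Cantelli lemma there is a tuple such that, for all large $r$, fewer than $q$ of the points $a_jr$ lie in $E$. Hence $\dens(E)\le q/N$, and we let $N\to\infty$.
\end{proof}

The next lemma lets us argue with sequences instead of states.

\begin{lemma}\label{sequences}
Let $\sigma\in\Sigma$, and let $f_1,f_2,\dots$ be bounded nonnegative functions with $\sigma(f_i)=0$. There are sequences $r_n\to\infty$ along which every $f_i$ tends to $0$. If $h$ is bounded, real and measurable, and $\limsup_n h(r_n)\le0$ for every such sequence, then $\sigma(h)\le0$.
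\end{lemma}

\begin{proof}
By Chebyshev's inequality, $A_n:=\{r\ge n: f_i(r)\le1/n\text{ for }i\le n\}$ satisfies $\sigma(A_n)=1$. So $A_n\ne\emptyset$ and $\sigma(h)\le\sup_{A_n}h$. Choose $r_n\in A_n$ with $h(r_n)\ge\sup_{A_n}h-1/n$.
\end{proof}

\subsection{Growth conditions}\label{blocks}
Condition \eqref{growth} says that, for some $K$, one has $\ell(r+\ell(r))\le\ell(r)+K$ for all $r\ge0$. Since $\ell$ increases, iteration gives
\begin{equation}\label{iterate}
\ell(r+n\ell(r))\le\ell(r)+nK,\qquad r\ge0,\ n\in\N.
\end{equation}
Whenever \eqref{growth} is assumed, we fix an integer $M\ge\max\{5,2K\}$ and define \emph{blocks}
$$
J_i:=\{r\ge0\;:\;Mi\le\ell(r)<M(i+1)\},\qquad i\ge1.
$$
Applying \eqref{iterate} with $n=2$ at the left endpoint of $J_i$, we get
\begin{equation}\label{length}
|J_i|\ge2Mi,\qquad\text{and hence}\qquad\ell(r)=O(\sqrt r).
\end{equation}

For $\sigma\in\Sigma$ put $\eta_\sigma:=\lim_{\eps\downarrow0}\sigma(U_\eps)$, so that $\eta_\sigma\le\eta(\psi)$. A set is \emph{$\delta$-separated} if its points are at mutual distance at least $\delta$.

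\begin{lemma}\label{slow}
Condition \eqref{half} implies $\eta(\psi)=0$.
\end{lemma}

\begin{proof}
Let $X$ be a maximal $(2R)^{1/2+\eps}$-separated subset of $U_\eps\cap[R,2R]$. Between consecutive points of $X$, the function $\ell$ increases by at least $\log2$. So $X$ has $O(R^\alpha)$ points, and $U_\eps\cap[R,2R]$ is covered by $O(R^{\alpha+1/2+\eps})$ unit intervals. Thus $U_\eps$ is thin for $\eps<1/2-\alpha$.
\end{proof}

The next lemma explains the definition of $\eta(\psi)$. For an admissible $G$ and a positive function $w$, set, for large $r$,
$$
\delta_wG(r):=\frac{G(r+w(r))-G(r-w(r))}{\vf(r)}.
$$

\begin{lemma}\label{window}
Assume \eqref{growth}. Let $G$ be admissible, $L>0$ and $\sigma\in\Sigma$. Then $\delta_LG$ and $\delta_{L\ell}G$ are bounded near infinity, and:
\begin{enumerate}
\item[(i)] $\sigma(\delta_LG)=0$;
\item[(ii)] $\sigma(\{\delta_{L\ell}G>\theta\})\le\eta_\sigma$ for every $\theta>0$. In particular, $\sigma(\delta_{L\ell}G)=0$ if $\eta_\sigma=0$.
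\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=L$ or $w=L\ell$. By \eqref{iterate}, $G(r+w(r))\le C\vf(r)$, which gives boundedness. Fix $\theta>0$ and let $E:=\{\delta_wG>\theta\}$. For large $R$, let $A$ be a subset of $E\cap[R,2R]$ on which $\vf$ varies by a factor at most $e^M$. If $r_1<\dots<r_N$ is a $2w(2R)$-separated subset of $A$, then adding the increments of $G$ gives
$$
N\theta\,\vf(r_1)\le G(r_N+w(r_N))\le Ce^M\vf(r_1).
$$
So $N$ is bounded, and $A$ is covered by $O(w(2R))$ unit intervals, uniformly in $A$.

For $w=L$, apply this to the intersections of $E\cap[R,2R]$ with the $O(\sqrt R)$ blocks that meet $[R,2R]$. It follows that $E$ is thin. As $\theta$ is arbitrary, this proves (i).

For $w=L\ell$ and $0<\eps<1/2$, cut $[R,2R]$ into $O(R^{1/2-\eps})$ intervals of length at most $R^{1/2+\eps}$. On the part of such an interval outside $U_\eps$, the function $\vf$ varies by a factor at most $2$. Since $w(2R)=O(\sqrt R)$, the set $(E\setminus U_\eps)\cap[R,2R]$ is covered by $O(R^{1-\eps})$ unit intervals. Thus $\sigma(E)\le\sigma(U_\eps)$ by Lemma \ref{thin}, and (ii) follows.
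\end{proof}

\subsection{Dixmier traces and a spectral formula}

\begin{prop}\label{spectral}
Assume \eqref{growth}, and let $T\in\clM_\psi^+$ and $B\in\clN^+$.
\begin{enumerate}
\item[(i)] For every $\omega$, the functional $\dix$ is additive and extends to a trace on $\clM_\psi$.
\item[(ii)] The function $\beta_{B,T}$ is admissible.
\item[(iii)] If $\eta_\sigma=0$, then $\dix(BT)=\sigma(\beta_{B,T}/\vf)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Additivity follows from \eqref{sum} and Lemma \ref{window}(i). The linear extension is unitarily invariant, hence a trace.

(ii) If $\tau(P_r)\ge e^{r+2\ell(r)}$, then \eqref{iterate} gives
$$
\vf(r)^2=e^{-r}e^{r+2\ell(r)}\le F_T(r+2\ell(r))\le C\vf(r),
$$
which is impossible for large $r$. We may assume $B\le1$. Put $X:=T^{1/2}BT^{1/2}\in\clM_\psi^+$. By \eqref{KyFan}, for large $r$,
\begin{equation}\label{upper}
\beta_{B,T}(r)=\tau(P_rXP_r)\le F_X(r+2\ell(r))=O(\vf(r)).
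\end{equation}

(iii) By \eqref{upper} and Lemma \ref{window}(ii), $\sigma(\beta_{B,T}/\vf)\le\dix(X)$. Replacing $B$ by $1-B$ gives $\sigma(\beta_{1-B,T}/\vf)\le\dix(T-X)$. The two left-hand sides add up to $\sigma(\beta_T/\vf)$, which is at least $\dix(T)$ by \eqref{legendre}. The two right-hand sides add up to $\dix(T)$. So both inequalities are equalities. Finally, $X$ and $B^{1/2}TB^{1/2}$ have the same singular values, so $\dix(X)=\dix(B^{1/2}TB^{1/2})=\dix(BT)$.
\end{proof}

\section{Dixmier traces and $\zeta$-functions}

In this section we characterize the pairs $(\psi,\omega)$ for which \eqref{Z} holds (Theorem \ref{single}) and deduce Theorem \ref{mainZ}. We first compute the residue exactly, in terms of a weight $W$, and then decide when $W$ is constant in the sense of $\sigma$.

The residue turns out to be defined precisely under the doubling condition
\begin{equation}\label{doubling}
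\vf(2r)=O(\vf(r)),\qquad\text{that is,}\qquad\psi(t^2)=O(\psi(t)).
\end{equation}
This condition gives constants $D,d$ such that
\begin{equation}\label{poly}
\vf(ur)\le D\max\{1,u^d\}\,\vf(r),\qquad r\ge0,\ u>0.
\end{equation}
In particular $\ell(r)=O(\log r)$. So \eqref{doubling} implies \eqref{growth} and, by Lemma \ref{slow}, $\eta(\psi)=0$. It also makes the following weight bounded:
$$
W(r):=\int_0^\infty\frac{\vf(r)}{\vf(r/u)}\,e^{-u}\,du.
$$

\begin{prop}\label{weight}
If $Z_T=O(\vf)$ at infinity for all diagonal $T\in\clM_\psi^+$ on $\ell^2$, then \eqref{doubling} holds. Conversely, assume \eqref{doubling}. Then for all $T\in\clM_\psi^+$ with $\|T\|\le1$, all $B\in\clN^+$ and all $\sigma\in\Sigma$, we have $Z_{B,T}=O(\vf)$ and
\begin{equation}\label{weighted}
\sigma(Z_{B,T}/\vf)=\sigma(W\beta_{B,T}/\vf).
\end{equation}
\end{prop}

\begin{proof}
Take $T$ from Lemma \ref{realize} with $G=\vf$. By \eqref{Zint},
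$$
Z_T(r)\ge e^{-2}\beta_T(2r)\ge e^{-3}\vf(2r)-O(1),
$$
which proves the first claim.

Now assume \eqref{doubling}, and let $G:=\beta_{B,T}$, which is admissible by Proposition \ref{spectral}. The functions $G(ur)/\vf(r)$ and $G(r)/\vf(r/u)$ are nondecreasing in $u$, and by \eqref{poly} they are $O((1+u)^d)$ uniformly in $r$. Their integrals against $e^{-u}du$ are $Z_{B,T}/\vf$ and $WG/\vf$ respectively. In particular $Z_{B,T}=O(\vf)$. By dilation invariance, $\sigma$ takes the same value $\gamma(u)$ on both functions.

Fix $a>1$ and put $w_i:=\int_{a^i}^{a^{i+1}}e^{-u}du$ for $i\in\mathbb Z$. Bound each integral by its lower and upper sums for the partition $(a^i)$. These series converge uniformly in $r$, so $\sigma$ can be applied term by term. Hence both sides of \eqref{weighted} lie between $\sum_iw_i\gamma(a^i)$ and $\sum_iw_i\gamma(a^{i+1})$. Since $\gamma$ is monotone and of polynomial growth, both sums tend to $\int_0^\infty\gamma(u)e^{-u}du$ as $a\downarrow1$.
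\end{proof}

\begin{rem}
The function $\vf(r)^{1/r}$ is bounded for $r\ge1$, so $Z_T(r)=O(\vf(r))$ is equivalent to $\|T\|_{1+1/r}=O(\vf(r))$. Thus the extrapolation condition \eqref{C1}, required for all $(\clN,\tau)$, is equivalent to \eqref{doubling}. The role of the map $t\mapsto t^2$ in extrapolation is well known, see \cite{ALM}, and we claim no novelty for this equivalence.
\end{rem}

We need the following case of Deny's theorem \cite{De}. \emph{Let $\nu$ be a positive Radon measure on $\R$ with full support. Every continuous $h\ge0$ with $h=h*\nu$ is an integral, with respect to a positive measure, of those real exponentials $x\mapsto e^{-kx}$ that satisfy the same equation.}

\begin{prop}\label{mercer}
Assume \eqref{doubling}, and let $\sigma\in\Sigma$ and $c>0$. Then $\sigma(|W-c|)=0$ if and only if $K_c\ne\emptyset$ and $\sigma(d_a)=0$ for all $a>1$.
\end{prop}

\begin{proof}
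The functions $g_r(u):=\vf(r)/\vf(ur)$ are nonincreasing in $u$, and by \eqref{poly}
$$
D^{-1}\min\{1,u^{-d}\}\le g_r(u)\le D\max\{1,u^{-d}\}.
$$
By Helly's theorem, every sequence $r_n\to\infty$ has a subsequence along which $g_{r_n}$ converges pointwise. Call the limit $g$ a \emph{profile} of the sequence. It is positive and nonincreasing, and $g(1)=1$. By dominated convergence, along that subsequence,
\begin{equation}\label{profile}
W(ar_n)\longrightarrow\frac1{g(a)}\int_0^\infty g(a/u)\,e^{-u}\,du,\qquad a>0.
\end{equation}

Suppose that $\sigma(|W-c|)=0$. We apply Lemma \ref{sequences} to the functions $r\mapsto|W(ar)-c|$ with $a>0$ rational. Let $g$ be a profile of a sequence along which they all tend to $0$. By \eqref{profile},
$$
\int_0^\infty g(a/u)\,e^{-u}\,du=c\,g(a)
$$
for rational $a$. The left-hand side equals $\int_0^\infty g(1/v)\,ae^{-av}dv$, so it is continuous in $a$. As $g$ is monotone, the equation holds for all $a>0$ and $g$ is continuous. By Deny's theorem applied to $g\circ\exp$, the function $g$ is a convex combination of the powers $u^{-k}$ with $k>-1$ and $\Gamma(1+k)=c$. There are at most two of them, and one with $k<0$ cannot occur because $g$ is bounded at infinity. So $K_c\neq\emptyset$. Writing $K_c=\{k_1,k_2\}$, possibly with $k_1=k_2$, we have
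$$
g(u)=p\,u^{-k_1}+(1-p)\,u^{-k_2}\qquad\text{for some }p\in[0,1].
$$

It remains to rule out proper mixtures. Fix $a>1$. We have
$$
g(a)\,g(1/a)=1+p(1-p)\big(a^{(k_1-k_2)/2}-a^{(k_2-k_1)/2}\big)^2,
$$
while $\min_{k\in K_c}|g(a)^{-1}-a^k|$ is $O(p(1-p))$ and vanishes if $k_1=k_2$. So there is a constant $C_a$, independent of $p$, such that
$$
\min_{k\in K_c}|g(a)^{-1}-a^k|\le C_a\log\big(g(a)\,g(1/a)\big).
$$
Let $\Delta(r):=\log(g_r(a)g_r(1/a))$. Lemma \ref{sequences} with $h=d_a-C_a\Delta$ gives $\sigma(d_a)\le C_a\,\sigma(\Delta)$. But $\Delta(r)=q(r/a)-q(r)$, where $q(r):=\ell(ar)-\ell(r)$ is bounded. Hence $\sigma(\Delta)=0$ by invariance, and $\sigma(d_a)=0$.

Conversely, suppose that $\sigma(d_a)=0$ for all $a>1$. We apply Lemma \ref{sequences} to the functions $r\mapsto d_a(br)$ with $a>1$ and $b>0$ rational. Let $g$ be a profile of a sequence along which they all tend to $0$. For rational $0<u<v$, the slope
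$$
\frac{\log g(u)-\log g(v)}{\log v-\log u}
$$
belongs to $K_c$. If $[u,v]$ is cut in two at a rational point, its slope is a strict convex combination of the slopes of the two parts. As $K_c$ has at most two elements, the three slopes coincide. Any two rational intervals lie in a third, so all slopes are equal to one $k\in K_c$. By monotonicity $g(u)=u^{-k}$ for all $u>0$, and the limit in \eqref{profile} is $\Gamma(1+k)=c$. Lemma \ref{sequences} with $h=|W-c|$ completes the proof.
\end{proof}

\begin{thm}\label{single}
Let $\psi\in\Omega$, $c>0$, and fix $\omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] Formula \eqref{Z} holds with $C_\zeta=1/c$.
\item[(ii)] Formula \eqref{Z} holds with $C_\zeta=1/c$ for $B=1$ and diagonal $T\in\clM_\psi^+$ on $\ell^2$.
\item[(iii)] Condition \eqref{doubling} is satisfied, $K_c\neq\emptyset$, and $\sigma(d_a)=0$ for all $a>1$.
\end{enumerate}
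\end{thm}

\begin{proof}
Assume (iii). Since $Z_{B,\lambda T}(r)=\lambda^{1+1/r}Z_{B,T}(r)$ for $\lambda>0$, we may suppose that $\|T\|\le1$. Propositions \ref{weight}, \ref{mercer} and \ref{spectral} give
$$
\sigma(Z_{B,T}/\vf)=\sigma(W\beta_{B,T}/\vf)=c\,\sigma(\beta_{B,T}/\vf)=c\,\dix(BT),
$$
which is (i). Clearly (i) implies (ii).

Assume (ii). Then \eqref{doubling} holds by Proposition \ref{weight}. Let $G$ be admissible and let $T$ be given by Lemma \ref{realize}. By (ii), \eqref{weighted} and Proposition \ref{spectral}, we have $\sigma((W-c)\beta_T/\vf)=0$. Moreover $\sigma(|G-\beta_T|/\vf)=0$ by Lemma \ref{window}(i). Therefore
\begin{equation}\label{test}
\sigma\big((W-c)\,G/\vf\big)=0\qquad\text{for every admissible }G.
\end{equation}
The function $W\vf$ is the product of the increasing function $\vf^2$ and the nonincreasing function $W/\vf$. On the closure of $J_i$ these are $O(e^{2Mi})$ and $O(e^{-Mi})$, so the variation of $W\vf$ there is $O(e^{Mi})$. Its variation on $[0,r]$ is thus $O(\vf(r))$, and by the Jordan decomposition $W\vf$ is a difference of two admissible functions. So \eqref{test} applies to $G=(W-c)\vf$, and gives $\sigma((W-c)^2)=0$. By the Cauchy--Schwarz inequality $\sigma(|W-c|)=0$, and Proposition \ref{mercer} gives (iii).
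\end{proof}

\begin{proof}[Proof of Theorem \ref{mainZ}]
Assume \eqref{mean}. Then $\sup_{R\ge1}\int_R^{2R}d_4(r)\,dr/r<\infty$. For $r\in[R,2R]$ we have $\vf(4r)/\vf(r)\ge\vf(4R)/\vf(2R)$, so \eqref{doubling} follows. Hence $d_a$ is bounded. For fixed $a$ and $L>1$, the variation of $\ell(ar)-\ell(r)$ on $[R,LR]$ is bounded uniformly in $R\ge1$, and so is that of $d_a$. Consequently
$$
\frac1n\sum_{j=0}^{n-1}d_a(L^{j/n}R)\longrightarrow\frac1{\log L}\int_R^{LR}d_a(r)\,\frac{dr}r\qquad(n\to\infty)
$$
uniformly in $R\geq1$. By invariance, $\sigma(d_a)$ is at most the supremum in \eqref{mean}, for every $L$. So $\sigma(d_a)=0$ for every $\sigma\in\Sigma$, and Theorem \ref{single} gives \eqref{Z}. Formula \eqref{H} follows from Proposition \ref{heat} below, since \eqref{doubling} implies \eqref{growth} and $\eta(\psi)=0$.

Conversely, suppose that \eqref{Z} holds for every $\omega$. By Theorem \ref{single}, $K_c\neq\emptyset$, each $d_a$ is bounded, and $\sigma(d_a)=0$ for all $\sigma\in\Sigma$. If $L_n\to\infty$ and $R_n\ge1$, every weak$^*$ cluster point of the states $f\mapsto(\log L_n)^{-1}\int_{R_n}^{L_nR_n}f(r)\,dr/r$ belongs to $\Sigma$. This proves \eqref{mean}.
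\end{proof}

We close the section with two examples. Let $\kappa>0$ be smooth and bounded on $[0,\infty)$, with $\int_0^\infty\kappa=\infty$ and $\kappa'(y)/\kappa(y)=o(e^y)$. For large $t$ put
$$
\psi(t):=\exp\int_0^{\log\log t}\kappa(y)\,dy.
$$
Then $t\psi''/\psi'\to-1$ and $t\psi'/\psi\to0$. So, extended linearly on a sufficiently long initial interval, $\psi$ belongs to $\Omega$. It satisfies \eqref{doubling}, and $\vf(ar)/\vf(r)=\exp\int_{\log r}^{\log r+\log a}\kappa$ for large $r$.

\begin{example}\label{switch}
Let $\kappa(y)=\kappa_0(y)+e^{-y/2}$, where $0\le\kappa_0\le1$ is smooth with bounded derivative, and on $[n^2+1,(n+1)^2]$ equals $0$ for even $n$ and $1$ for odd $n$. Take $c=1$, so that $K_c=\{0,1\}$. Outside a bounded neighbourhood of the squares, $d_a(e^y)=O(e^{-y/2})$. An interval of length $m\ge1$ contains $O(\sqrt m)$ squares, so \eqref{mean} is satisfied. Thus \eqref{Z} holds for every $\omega$, with $C_\zeta=1$. Yet $\psi(t^a)/\psi(t)$ has lower limit $1$ and upper limit $a$, so \eqref{C2} is not necessary for \eqref{Z}.
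\end{example}

\begin{example}
Let $\kappa(y)=2+\sin y$ and $a=e^\pi$. For large $y$ we have $\vf(ae^y)/\vf(e^y)=\exp(2\pi+2\cos y)$. Whenever $K_c\ne\emptyset$, the function $d_a(e^y)$ therefore agrees for large $y$ with a nonzero continuous periodic function, and $\sigma(d_a)$ is its positive mean value. So \eqref{Z} fails for every $\omega$ and every constant, although \eqref{C1} is satisfied.
\end{example}

\section{Dixmier traces and heat kernels}

In this section we prove Theorem \ref{mainH} and Corollary \ref{threshold}. Sufficiency follows quickly from the spectral formula. For necessity we use the fact that an eigenvalue $e^{-s}$ contributing about $\vf(s)$ to the trace is seen by $H_T$ near $r=s$, but by $F_T$ only near $r=s+\ell(s)$. When $\eta(\psi)>0$, we place the eigenvalues at random, so that some invariant state sees the first location and not the second.

\begin{prop}\label{heat}
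If $H_T=O(\vf)$ at infinity for all diagonal $T\in\clM_\psi^+$ on $\ell^2$, then \eqref{growth} holds. Conversely, assume \eqref{growth}. Then $H_{B,T}=O(\vf)$ at infinity for all $T\in\clM_\psi^+$ and $B\in\clN^+$, and \eqref{H} holds with $C_\xi=1$ for every $\omega$ such that $\eta_\sigma=0$.
\end{prop}

\begin{proof}
Let $T$ have diagonal entries $\psi(n+1)-\psi(n)$, $n\ge0$. Then $\int_0^s\mu(T,v)\,dv$ lies between $\psi(s)-\psi(1)$ and $\psi(s)$. By \eqref{Hint}, and \eqref{legendre} with $t=e^r$ and $s=t\psi(t)$,
$$
e\,H_T(r)\ge\beta_T(r)\ge\psi(t\psi(t))-\psi(1)-\psi(t).
$$
This proves the first claim.

Now assume \eqref{growth} and let $G:=\beta_{B,T}$. It is admissible, so $G(r+u)\le C(1+e^u)\vf(r)$ for $r\ge0$ and $u\in\R$. Since $e^{u-e^u}du$ is a probability measure, \eqref{Hint} gives, for large $r$,
$$
\frac{|H_{B,T}(r)-G(r)|}{\vf(r)}\le\delta_\ell G(r)+2C\int_{|u|>\ell(r)}(1+e^u)\,e^{u-e^u}\,du.
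$$
The integral tends to $0$. The remaining claims follow from Lemma \ref{window} and Proposition \ref{spectral}.
\end{proof}

Until the end of Theorem \ref{counter} we assume \eqref{growth} and use the blocks of Section \ref{blocks}. Let $i(r)$ be the index of the block containing $r$, and let
$$
V_\eps:=\Big\{r\in\bigcup_{i\ge1} J_i\;:\;i(r)\ge r^{1/2-\eps}\ \text{ and }\ |J_{i(r)}|\le r^{1/2+\eps}\Big\}.
$$

\begin{lemma}\label{good}
For $0<\eps<1/2$ one has $\dens(V_\eps)\ge\eta(\psi)$.
\end{lemma}

\begin{proof}
It suffices to show that $U_\eps\setminus V_{3\eps}$ is thin for $0<\eps<1/6$. For large $R$, let $X$ be a maximal $(2R)^{1/2+\eps}$-separated subset of $(U_\eps\setminus V_{3\eps})\cap[R,2R]$. Since $\ell$ increases by at least $\log2$ between consecutive points of $X$, each block contains $O(1)$ of them. A block meeting $X$ either has index less than $(2R)^{1/2-3\eps}$, or meets $[R,2R]$ and has length greater than $R^{1/2+3\eps}$. There are $O(R^{1/2-3\eps})$ such blocks. Hence $(U_\eps\setminus V_{3\eps})\cap[R,2R]$ is covered by $O(R^{1-2\eps})$ unit intervals.
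\end{proof}

\begin{prop}\label{random}
There are a set $\clI\subset\{2,3,\dots\}$ containing no two consecutive integers, and points $s_i\in J_i$, such that
$$
E:=\bigcup_{i\in\clI}(s_i-i,\,s_i+i)
$$
satisfies $\dens(E)\ge\eta(\psi)$.
\end{prop}

\begin{proof}
For $i\ge1$ choose $s_i$ uniformly in $J_i$ and $\xi_i$ uniformly in $\{0,1\}$, all independently. Put $\clI:=\{i\ge2:\xi_i=1,\ \xi_{i-1}=0\}$. For $u\in J_i$ with $i\ge2$, let $\mathcal A(u)$ be the event that $i\in\clI$ and $|s_i-u|\le i/2$. By \eqref{length} its probability is at least $i/(8|J_i|)$, so
\begin{equation}\label{prob}
\mathbb P(\mathcal A(u))\ge u^{-2\eps}/8\qquad\text{for large }u\in V_\eps.
\end{equation}
Such events are independent when the corresponding indices differ pairwise by at least $2$.

\smallskip
\emph{Step 1: one tuple at one scale.} Fix an integer $q\ge2$ and put $\eps:=1/(20q)$. Below, $R$ is a power of $2$ which is large in terms of $q$. Consider tuples $b=(b_1,\dots,b_p)\in[1,q]^p$, with $1\le p\le q$, whose entries differ pairwise by at least $1/q$. Call $b$ \emph{rich at scale $R$} if
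$$
Y:=\{r\in[R,2R]\;:\;b_jr\in V_\eps\text{ for all }j\}
$$
cannot be covered by $R^{9/10}$ unit intervals.

Let $b$ be rich and put $\Lambda:=(2qR)^{1/2+\eps}$. For $r\in Y$, the block containing $b_jr$ has length at most $\Lambda$. Hence, for $r,r'\in Y$,
$$
|i(b_jr)-i(b_{j'}r')|\le1\quad\Longrightarrow\quad|b_jr-b_{j'}r'|\le2\Lambda.
$$
Since $2\Lambda<R/q$, this cannot happen when $r=r'$ and $j\ne j'$. For fixed $r'$, it happens only for $r$ in a union of $q^2$ intervals of length $4\Lambda$. Choosing points one at a time, we therefore find $r_1,\dots,r_N\in Y$ with
$$
N\ge\frac{R^{9/10}}{q^2(4\Lambda+1)}\ge R^{1/4}
$$
such that the $pN$ indices $i(b_jr_\nu)$ differ pairwise by at least $2$. The $N$ events $\bigcap_j\mathcal A(b_jr_\nu)$ are then independent. By \eqref{prob}, each has probability at least $8^{-q}(2qR)^{-1/10}\ge R^{-1/8}$. So the probability that none of them occurs is at most $\exp(-R^{1/8})$.

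\smallskip
\emph{Step 2: all tuples.} For each $p\le q$, divide $[1,q]^p$ into at most $(qR)^p$ cubes of side at most $1/R$. In each cube that contains a rich tuple, fix one, say $b^*$; this choice is deterministic. The series $\sum_{R=2^n}q(qR)^q\exp(-R^{1/8})$ converges. By the Borel--Cantelli lemma, almost surely, for every $q$ and all large $R$, each $b^*$ admits an $r\in[R,2R]$ such that all the events $\mathcal A(b_j^*r)$ occur. Fix such an outcome. If $b$ lies in the same cube as $b^*$, then $|b_jr-b_j^*r|\le2$. Since $i/2+2<i$ for $i>4$, we obtain:
\begin{quote}
$(*)$ For every $q$ and all large $R=2^n$, if $b$ is rich at scale $R$, then there is $r\in[R,2R]$ with $b_jr\in E$ for all $j$.
\end{quote}

\smallskip
\emph{Step 3: the density of $E$.} We may assume $\eta:=\eta(\psi)>0$. Let $(a_1,\dots,a_m)$ be a tuple as in \eqref{density}, rescaled so that $\min_j a_j=1$. Choose $q\ge\max\{2,m,a_1,\dots,a_m\}$ so large that distinct entries differ by at least $1/q$, and let $\eps=1/(20q)$. By Lemmas \ref{HB} and \ref{good} there is $\sigma\in\Sigma$ with $\sigma(V_\eps)\ge\eta$. The function
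$$
f(r):=\frac1m\,\#\{j:a_jr\in V_\eps\}
$$
takes finitely many values and satisfies $\sigma(f)\ge\eta$, so $\sigma(\{f\ge\eta\})>0$. Hence there is a set $Q$ of at least $\eta m$ indices such that
$$
\sigma\big(\{r:a_jr\in V_\eps\text{ for all }j\in Q\}\big)>0.
$$
By Lemma \ref{thin} this set is not thin. So the tuple formed by the distinct values of $a_j$, $j\in Q$, is rich at infinitely many scales. By $(*)$ the set $\{r:a_jr\in E\text{ for all }j\in Q\}$ is unbounded. It is also open, so the essential upper limit in \eqref{density} is at least $\eta$.
\end{proof}

\begin{thm}\label{counter}
Assume \eqref{growth} and $\eta(\psi)>0$. There are a state $\omega$ and compact diagonal operators $T_+,T_-\in\clM_\psi^+$ on $\ell^2$ such that
$$
\dix(T_+)=\dix(T_-)\qquad\text{but}\qquad\sigma(H_{T_+}/\vf)<\sigma(H_{T_-}/\vf).
$$
\end{thm}

\begin{proof}
Take $\clI$, $s_i$ and $E$ from Proposition \ref{random}, and $\sigma\in\Sigma$ with $\sigma(E)\ge\eta(\psi)$. The set $\clI$ is infinite. If $i<i'$ are in $\clI$, then the block $J_{i'-1}$ lies between $s_i$ and $s_{i'}$, so
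\begin{equation}\label{gap}
s_{i'}-s_i\ge2M(i'-1).
\end{equation}
Put
$$
E':=\bigcup_{i\in\clI}\big[s_i+(M-3)i,\;s_i+(M+3)i\big].
$$
By \eqref{gap} and $M\ge5$, the intervals making up $E$ and $E'$ are pairwise disjoint. By \eqref{length}, the interval $[s_i-2i,\,s_i+(M+3)i]$ lies in $J_{i-1}\cup J_i\cup J_{i+1}$, so on it
\begin{equation}\label{level}
M(i-1)\le\ell(r)<M(i+2).
\end{equation}

We claim that $\sigma(E')=0$. The function $G(r):=\sum_{i\in\clI,\,s_i\le r}e^{Mi}$ is admissible. If $r$ lies in an interval of $E\cup E'$ with index $i$, then $|r-s_i|<4\ell(r)$ by \eqref{level}, and therefore $\delta_{4\ell}G(r)\ge e^{Mi}/\vf(r)>e^{-2M}$. Lemma \ref{window}(ii) gives
$$
\sigma(E)+\sigma(E')\le\eta_\sigma\le\eta(\psi)\le\sigma(E),
$$
which proves the claim.

For $i\in\clI$, let $T_\pm$ have the eigenvalue $\lambda_i^\pm$ with multiplicity $n_i^\pm$, where
$$
n_i^\pm:=\big\lceil\exp(s_i+(M\pm2)i)\big\rceil,\qquad\lambda_i^\pm:=e^{Mi}/n_i^\pm.
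$$
Then $\frac12e^{-s_i\mp2i}\le\lambda_i^\pm\le e^{-s_i\mp2i}$. In particular $\lambda_i^+<\lambda_i^-$, and by \eqref{gap} each sequence $(\lambda_i^\pm)$ decreases to $0$. If $\lambda_i^\pm>e^{-r}$, then $r>s_i-2i$, so $M(i-1)\le\ell(r)$. Hence $\beta_{T_\pm}=O(\vf)$, and $T_\pm\in\clM_\psi$ by \eqref{legendre}.

Let us compare the heat traces. We have
$$
H_{T_-}(r)-H_{T_+}(r)=\sum_{i\in\clI}e^{Mi}\Big(\exp(-e^{-r}/\lambda_i^-)-\exp(-e^{-r}/\lambda_i^+)\Big),
$$
and every term is nonnegative. If $|r-s_i|<i$, the term of index $i$ is at least
$$
e^{Mi}\big(\exp(-2e^{-i})-\exp(-e^i)\big)\ge\tfrac12e^{Mi}\ge\tfrac12e^{-2M}\vf(r).
$$
Thus $\sigma((H_{T_-}-H_{T_+})/\vf)\ge\frac12e^{-2M}\sigma(E)>0$.

Finally we compare the Dixmier traces. A large $r\notin E'$ satisfies
$$
s_i+(M+3)i<r<r':=s_{i'}+(M-3)i'
$$
for two successive elements $i<i'$ of $\clI$. The multiplicities at least double from one element of $\clI$ to the next, so $\sum_{j\in\clI,\,j\le i}n_j^\pm\le2n_i^\pm\le e^r$. All the remaining eigenvalues are at most $\lambda_{i'}^-$. Since $e^r/\vf(r)$ is nondecreasing and $\vf(r')\ge e^{Mi'}$, we get
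$$
0\le F_{T_\pm}(r)-\sum_{j\in\clI,\,j\le i}e^{Mj}\le e^r\lambda_{i'}^-\le\frac{e^{r'}\lambda_{i'}^-}{\vf(r')}\,\vf(r)\le e^{-i'}\vf(r).
$$
So the bounded function $(F_{T_+}-F_{T_-})/\vf$ tends to $0$ outside $E'$. As $\sigma(E')=0$, it follows that $\dix(T_+)=\dix(T_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainH}]
If \eqref{growth} holds and $\eta(\psi)=0$, Proposition \ref{heat} gives \eqref{H} for every $\omega$ with $C_\xi=1$. No other constant is possible, since $\dix$ takes the value $1$ on the operator with diagonal entries $\psi(n+1)-\psi(n)$. Conversely, if \eqref{H} holds for every $\omega$, then \eqref{growth} follows from Proposition \ref{heat}, and $\eta(\psi)=0$ from Theorem \ref{counter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Part (i) follows from Theorem \ref{mainH} and Lemma \ref{slow}.

For (ii), let $\ell$ be concave near infinity, with right derivative $\ell'$. Then
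\begin{equation}\label{concave}
\ell(r+\ell(r))-\ell(r)\le\ell(r)\,\ell'(r)=O\big(\ell(r)^2/r\big).
\end{equation}
So \eqref{half} implies \eqref{growth}, and (i) applies. Suppose now that \eqref{half} fails, and fix $\eps\in(0,1/2)$ and $L>1$. There are arbitrarily large $R$ with $\ell'(R)\ge R^{-1/2-\eps/2}$, for otherwise integration would give \eqref{half}. For such a large $R$ and $r\in[R/(2L),R/2]$, concavity yields
$$
\ell(r+r^{1/2+\eps})-\ell(r)\ge\big(R/(2L)\big)^{1/2+\eps}R^{-1/2-\eps/2}\ge\log2.
$$
Thus, for every $L$, the set $U_\eps$ contains intervals $[r,Lr]$ arbitrarily far out. Hence $\dens(U_\eps)=1$, so $\eta(\psi)=1$, and Theorem \ref{counter} or Proposition \ref{heat} shows that \eqref{H} fails for some $\omega$.

In (iii), the given function is concave for large $t$ and satisfies $t\psi'/\psi\to0$, so it extends to an element of $\Omega$. Up to an additive constant, $\ell(r)=\sqrt r/\log r$ for large $r$. This is concave near infinity and $\ell(r)^2/r\to0$, so \eqref{concave} gives \eqref{SSZ}. On the other hand \eqref{half} fails, so $\eta(\psi)=1$ as in (ii), and Theorem \ref{counter} applies.
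\end{proof}

\begin{rem}
For a single state, Theorem \ref{single} is a complete criterion for \eqref{Z}. For \eqref{H} and a single state we have proved only that \eqref{growth} is necessary, and that \eqref{growth} together with $\eta_\sigma=0$ is sufficient.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ALM} S. V. Astashkin, K. V. Lykov and M. Milman, \emph{Limiting interpolation spaces via extrapolation}, J. Approx. Theory 240 (2019), 16--70.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CPS} A. L. Carey, J. Phillips and F. Sukochev, \emph{Spectral flow and Dixmier traces}, Adv. Math. 173 (2003), 68--113.

\bibitem{CRSS} A. L. Carey, A. Rennie, A. Sedaev and F. Sukochev, \emph{The Dixmier trace and asymptotics of zeta functions}, J. Funct. Anal. 249 (2007), 253--283.

\bibitem{Co} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

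\bibitem{DK} U. B. Darji and T. Keleti, \emph{Covering $\R$ with translates of a compact set}, Proc. Amer. Math. Soc. 131 (2003), 2593--2596.

\bibitem{De} J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu\star\sigma$}, S\'eminaire de th\'eorie du potentiel 4 (1959--1960), expos\'e 5, 1--11.

\bibitem{Dix} J. Dixmier, \emph{Existence de traces non normales}, C. R. Acad. Sci. Paris 262 (1966), A1107--A1108.

\bibitem{DS} D. Drasin and D. F. Shea, \emph{Convolution inequalities, regular variation and exceptional sets}, J. Analyse Math. 29 (1976), 232--293.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{GS} V. Gayral and F. Sukochev, \emph{Dixmier traces and extrapolation description of noncommutative Lorentz spaces}, J. Funct. Anal. 266 (2014), 6256--6317; arXiv:1302.1367.

\bibitem{GU} M. Goffeng and A. Usachev, \emph{Estimating Dixmier traces of Hankel operators in Lorentz ideals}, J. Funct. Anal. 279 (2020), 108688.

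\bibitem{LSZ} S. Lord, F. Sukochev and D. Zanin, \emph{Singular Traces: Theory and Applications}, De Gruyter, 2013.

\bibitem{PT} R. Ponge and Y. Tian, \emph{Nonclassical Weyl laws and Connes' integration for weak Lorentz ideals, I, II}, arXiv:2605.25591 and arXiv:2609.09568.

\bibitem{Ru} W. Rudin, \emph{Invariant means on $L^\infty$}, Studia Math. 44 (1972), 219--227.

\bibitem{SSZ} A. A. Sedaev, F. A. Sukochev and D. V. Zanin, \emph{Lidskii-type formulae for Dixmier traces}, Integral Equations Operator Theory 68 (2010), 551--572.

\bibitem{SUZ} F. Sukochev, A. Usachev and D. Zanin, \emph{Dixmier traces generated by exponentiation invariant generalised limits}, J. Noncommut. Geom. 8 (2014), 321--336.

\bibitem{TU} Y. Tian and A. Usachev, \emph{Extended zeta-function residues on principal ideals}, arXiv:2407.05296.

\end{thebibliography}

\end{document}
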